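\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\CH}{\mathit{CHratio}}

\title{\textbf{Clauser-Horne/Eberhard inequality\\ for local models at arbitrary emission rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Graft has reported a simulation in which a local source of independent pairs, with detection times that do not depend on the settings, exceeds the Clauser-Horne/Eberhard bound by 3 percent at high emission rate. I analyze this effect exactly, with each click used in at most one coincidence and as many coincidences counted as the moving window allows. For a pulsed Poisson source I give a local model whose ratio metric rises from 1 to the algebraic maximum $3/2$ as the emission rate grows, and I prove that its initial slope is the largest possible. The main theorem concerns a Poisson source of constant rate. There the local bound is exactly 1, for every emission rate, every window, and every joint distribution of outcomes and setting-independent delays. The usual accidental-coincidence formulas apply only at low rates, and the window-sum method requires one window to be tripled. For this class of sources neither restriction is needed. The proof rests on a submodularity property of the number of unmatched clicks.
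\end{abstract}

\noindent\textbf{Keywords}: Clauser-Horne/Eberhard inequality, accidental coincidences, coincidence window loophole, emission rate, Poisson process, maximum matching.

\section{Introduction}

The inequalities of Clauser and Horne (CH) \cite{CH} and Eberhard \cite{Eberhard} test locality without assuming that the detected photons are a fair sample. They do presuppose that one knows which detections belong together. With time-tagged data this is commonly decided by a moving coincidence window, and a local model can exploit the window if its detection times depend on the settings \cite{Fine,Pascazio,LarssonGill}.

Graft \cite{Graft} asked whether a violation remains possible when the times do not depend on the settings. He argued that accidental coincidences between independent pairs add to the CH ratio a term proportional to the emission rate, and he reported a simulated ratio of $1.0296$ against the bound of 1. His argument assumes a form for the accidental count and leaves the sign of its effect to the simulation.

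Other work approaches the question from two sides. Larsson et al.\ \cite{Larsson} and Knill et al.\ \cite{Knill} give analyses that are valid for all local models, at the price of changing the statistic. One uses fixed time slots, or triples the window for one setting pair, or replaces counts by distances between time-tag sequences. On the other side, Knill et al.\ describe, and Christensen et al.\ \cite{Christensen15} realize, a source that defeats the unmodified window by sending a coordinated sequence of light pulses.

Between these lies the standard description of a photon source, in which independent, identically distributed pairs are emitted at Poisson times and detected with setting-independent jitter. Knill et al.\ single out this class and refer to Kofler et al.\ \cite{Kofler} for a partial analysis. That analysis uses a low-rate formula for accidentals and concerns one experiment. More recent papers model the degradation of quantum violations by accidentals \cite{Mironowicz} and argue for classical violations from multiple detections in a window \cite{Santos}. I know of no earlier determination of the local bound for this class at finite emission rate.

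Here I show that the bound is exactly 1 when the rate is constant, however many pairs fall within a window. When the source is pulsed, I show that the effect proposed by Graft does occur, even if no click is counted twice, and that it can approach the algebraic maximum. All results are analytic.

Section 2 defines the models and states the theorems. Section 3 develops the method, whose core is a scaling inequality for unmatched clicks. Section 4 proves the bound for a steady source. Section 5 constructs the violating models and bounds their performance. Section 6 considers the Einstein-Podolsky-Rosen-Bohm (EPRB) experiments, and Section 7 discusses the scope of the results.

\section{Theoretical Basis of the Local Bounds}

In an \emph{independent-pair model}, each emitted pair carries a hidden variable
\[
(A_1,A_2,B_1,B_2,\tau_A,\tau_B)\in\{0,1\}^4\times\mathbb{R}^2 .
\]
These are independent and identically distributed, and independent of the emission times and the settings. With settings $(a_i,b_j)$, a pair emitted at time $t$ gives Alice a click at $t+\tau_A$ if $A_i=1$, and gives Bob a click at $t+\tau_B$ if $B_j=1$. The delays do not depend on the settings, but they may be unbounded and may be correlated with each other and with the outcomes. Losses are included. So are Poisson background counts, as emissions that reach one side only.

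The source is \emph{steady} if the emission times form a Poisson process of constant rate $E$. It is \emph{pulsed} if each pulse contains a Poisson number of pairs with mean $\kappa$, and clicks from different pulses are never coincident. The position of an emission within its pulse is absorbed into the delays.

Two clicks on opposite sides may be paired if their times differ by at most $W$. The \emph{one-to-one count} $\nu$ is the largest number of disjoint pairs. It is produced by the familiar sweep: compare the earliest remaining clicks on the two sides, pair them if they are within $W$, and otherwise discard the earlier one. Indeed, a discarded click has no remaining partner, and if two earliest clicks within $W$ are both paired elsewhere, their partners are within $W$ of each other and can be exchanged.

Let $C_{ij}$ be the coincidences for $(a_i,b_j)$, and let $S_A$ and $S_B$ be the singles for $a_1$ and $b_1$. These are long-run rates for a steady source and means per pulse for a pulsed source. Following \cite{Graft}, and assuming a nonzero denominator, define
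\begin{equation}
\CH=\frac{C_{11}+C_{12}+C_{21}-C_{22}}{S_A+S_B}.
\end{equation}

\begin{theorem}\label{steady}
With one-to-one counting, every steady independent-pair model satisfies $\CH\le1$, for all $E>0$ and $W>0$. The bound is attained for every $E$ and $W$.
\end{theorem}

\begin{theorem}\label{pulsed}
With one-to-one counting, every pulsed independent-pair model satisfies
\begin{equation}\label{upper}
\CH\le\min\{1+\kappa/4,\;3/2\}.
\end{equation}
There is such a model, with every true coincidence inside the window, for which
\begin{equation}\label{bessel}
\CH=\tfrac32-\tfrac12e^{-\kappa}\,[I_0(\kappa)+I_1(\kappa)],
\end{equation}
where $I_0,I_1$ are modified Bessel functions. This ratio is strictly increasing in $\kappa$, equals $1+\kappa/4+O(\kappa^2)$ as $\kappa\to0$, and tends to $3/2$ as $\kappa\to\infty$.
\end{theorem}

The counting rule matters. Suppose instead that every Alice--Bob pair of clicks within $W$ is counted, as in a correlation histogram. Writing $\bar A_i=\Ex A_i$ and $\bar B_j=\Ex B_j$, a steady source then gives the usual expression
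\begin{equation}\label{allpairs}
C_{ij}=E\Pr(A_i=B_j=1,\ |\tau_B-\tau_A|\le W)+2WE^2\bar A_i\bar B_j .
\end{equation}
The inequality $x_1y_1+x_1y_2+x_2y_1-x_2y_2\le x_1+y_1$, valid on $[0,1]^4$ \cite{CH}, applies to both terms and yields $\CH\le1+2WE$. Equality holds for pairs that always click simultaneously. If all singles probabilities are $1/2$ and the true coincidences in the window saturate the inequality, the ratio is exactly $1+WE$. Thus Graft's linear law is exact when clicks are reused in this way. Theorem \ref{steady} says that none of this violation survives one-to-one counting.

\section{Method for Bounding the Windowed Counts}

\subsection*{The rate of unmatched clicks}

Fix the settings of a steady model. Call $t+\tau_A$ the \emph{anchor} of an emission and $d=\tau_B-\tau_A$ its \emph{offset}. By the marking and mapping theorems for Poisson processes \cite{LastPenrose}, the record consists of three independent stationary Poisson processes. These are Alice-only clicks at some rate $u$, Bob-only clicks at some rate $v$, and double events whose offsets have a finite intensity measure $\mu$, of total rate $|\mu|$.

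The count $\nu$ is superadditive over disjoint sets of emissions, so its mean per unit time converges. One emission changes $\nu$ by at most 2, so by the Poincar\'e inequality \cite{LastPenrose} its variance over a time $T$ is $O(T)$. The observed rate therefore converges in probability to the same limit. It is immaterial whether $[0,T]$ restricts emissions, anchors or clicks, since these choices differ by $o(T)$ clicks in expectation. Let $D(u,v,\mu)$ be the limiting rate of unmatched clicks, summed over both sides.

Two known facts will be used. The first is Shapley's theorem \cite{Shapley}. If two vertices $\xi,\xi'$ are added to a bipartite graph $\omega$, the second difference of the maximum matching size,
\[
\nu(\omega+\xi+\xi')-\nu(\omega+\xi)-\nu(\omega+\xi')+\nu(\omega),
\]
is nonpositive when they are on the same side and nonnegative when they are on opposite sides. The second is the perturbation formula \cite[Ch.~19]{LastPenrose}. If $\omega_\theta$ is Poisson with finite intensity measure $(1-\theta)m_0+\theta m_1$, then
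\begin{equation}\label{russo}
\frac{d}{d\theta}\Ex F(\omega_\theta)=\int\Ex[F(\omega_\theta+\xi)-F(\omega_\theta)]\,(m_1-m_0)(d\xi).
\end{equation}
For $F$ growing at most linearly in the number of points, as here, this follows by differentiating the Poisson series term by term.

\begin{lemma}\label{basic}
The function $D$ has the following properties.
\begin{enumerate}
\item[(a)] $D(u,v,\mu)=D(v,u,\mu)\ge|u-v|$. Adding or deleting clicks at total rate $m$ changes $D$ by at most $m$.
\item[(b)] Adding double events of offset zero does not increase $D$.
\item[(c)] $D(u-|\eta|,v-|\eta|,\mu+\eta)\le D(u,v,\mu)$ for any measure $\eta$ with $|\eta|\le\min(u,v)$.
\item[(d)] $D(u+\theta h,v-\theta k,\mu)$ is convex in $\theta$ whenever $h,k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging the sides and reversing time preserves offsets, which gives the symmetry. Matched clicks are equally numerous on the two sides, and one click changes $\nu$ by 0 or 1. This gives the rest of (a). For (b), pair the two clicks of each new event.

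For (c), generate a part $|\eta|$ of the Bob-only rate as anchors displaced by offsets with intensity $\eta$, and interpolate between the two records. By \eqref{russo}, the derivative of $\Ex\nu$ is an integral of opposite-side second differences, so it is nonnegative. For (d), apply \eqref{russo} twice. The second derivative of $\Ex\nu$ contains same-side second differences with coefficients $h^2$ and $k^2$, and opposite-side ones with coefficient $-2hk$. Hence $\Ex\nu$ is concave, while the singles are affine in $\theta$.
\end{proof}

\subsection*{A variational formula}

Represent a Bob click at $b$ by the interval $[b-W,b+W]$. More generally, let a \emph{configuration} be a finite collection of Alice clicks $a$ and Bob intervals $[y,z]$ of any lengths. Put
\[
L(t)=\#\{a\le t\}-\#\{y\le t\},\qquad U(t)=\#\{a\le t\}-\#\{z\le t\}.
\]
For $s<t$, the difference $L(t)-U(s)$ is the number of Alice clicks in $(s,t]$ minus the number of Bob intervals meeting $(s,t]$. Call any pair of right-continuous step functions $L\le U$ with finitely many jumps a \emph{tube}, and define
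\begin{equation}\label{phi}
\Phi(L,U)=\max_{k\ge0}\ \max_{s_1<t_1<\dots<s_k<t_k}\ \sum_{i=1}^k[L(t_i)-U(s_i)].
\end{equation}
I call the intervals $(s_i,t_i]$ a \emph{system}. The functional $\Phi$ increases with $L$, decreases with $U$, and is unchanged when one constant is added to both.

\begin{lemma}\label{tube}
The functional $\Phi$ has the following properties.
\begin{enumerate}
\item[(a)] If all Bob intervals have the same length, $\Phi$ is the number of Alice clicks left unmatched by a maximum matching.
\item[(b)] For tubes $f,g$, with pointwise maximum and minimum taken in each component,
\[
\Phi(f\vee g)+\Phi(f\wedge g)\le\Phi(f)+\Phi(g).
\]
\item[(c)] Suppose all Bob intervals have length at least $2W$. Then there is an optimal system with all gaps $s_{i+1}-t_i>2W$, in which each $t_i$ is an Alice click and each $s_i$ can be taken arbitrarily close below an Alice click $\alpha_i\le t_i$. Adding an Alice click, a Bob interval of length at most $4W$, or both, changes $\Phi$ by at most 2.
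\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the deficiency form of Hall's theorem \cite{Ore}, the unmatched number is $\max_S(|S|-|N(S)|)$, where $S$ is a set of Alice clicks and $N(S)$ is the set of Bob intervals containing one of them. The value of a system is at most $|S|-|N(S)|$ for the set $S$ of clicks it covers. Conversely, split a given $S$ into groups at the gaps that exceed the common length, and cover each group tightly by an interval $(s_i,t_i]$. Every Bob interval meeting $(s_i,t_i]$ then contains a click of that group, and none contains clicks of two groups. This system has value at least $|S|-|N(S)|$.

(b) Let $V(H)$ be the sum of the upward jumps of a step function $H$. Then
\[
\Phi(L,U)=\min_{L\le H\le U}V(H),
\]
a duality familiar from the theory of truncated variation \cite{Lochowski}. To verify it, note that $V(H)\ge\sum_i[H(t_i)-H(s_i)]$ bounds the value of every system. For equality, start $H$ on $U$ at the far left and move it only as far as the tube forces. Each maximal run of upward jumps starts from a level at which $H$ touched $U$ and ends on $L$, so the runs define a system of value $V(H)$. Finally, convexity of $x\mapsto x_+$ gives, jump by jump, $V(H\vee H')+V(H\wedge H')\le V(H)+V(H')$. Apply this to minimizers for $f$ and $g$.

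(c) If $t<s\le t+2W$, then $z\le s$ implies $y\le t$, so $U(s)\ge L(t)$. Merging two intervals across such a gap therefore does not lower the value of a system. An optimal system with the fewest intervals thus has all gaps greater than $2W$, and each of its intervals has positive value and so contains an Alice click. Shrinking each interval to its first and last Alice clicks preserves optimality. A new Bob interval of length at most $4W$ meets at most two intervals of this system, and a new Alice click raises the value of any system by at most 1.
\end{proof}

Part (b) will be used in the following form. Let $e,e'$ be pairs of nonnegative step functions, with $ee'=0$ in each component. Whenever the arguments are tubes,
\begin{align}
\Phi(f\pm e\pm e')-\Phi(f\pm e')&\le\Phi(f\pm e)-\Phi(f),\label{same}\\
\Phi(f+e-e')+\Phi(f)&\ge\Phi(f+e)+\Phi(f-e'),\label{mixed}
\end{align}
where \eqref{same} is read with all upper signs or all lower signs.

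\subsection*{The scaling inequality}

The next lemma is the main step. It compares records having different rates of double events, and it depends on the emission rate being constant.

\begin{lemma}\label{scaling}
If $\Lambda\ge1$ and $\eta$ is a measure with $|\eta|\le(\Lambda-1)\max(u,v)$, then
\begin{equation}\label{scale}
D(\Lambda u,\Lambda v,\mu)\le\Lambda\,D(u,v,\mu+\eta).
\end{equation}
\end{lemma}

\begin{proof}
The cases $\Lambda=1$ and $u=v=0$ are immediate. Otherwise, by Lemma \ref{basic}(a,b), we may assume that $v\ge u$ and $\eta=(\Lambda-1)v\pi$ for a probability measure $\pi$. Since $D$ is continuous in total variation by Lemma \ref{basic}(a), we may also assume that $\mu$ and $\pi$ have bounded support.

The plan is to show that slightly stretching all Bob intervals reduces $\Phi$, to first order, at least as much as adding a corresponding number of double events. Let $\varepsilon=1/n$ for a positive integer $n$, and let $\lambda=1+\varepsilon$. Consider a random background configuration whose Bob intervals have length at least $2W$ and whose Alice clicks form a Poisson process of rate at most $\rho$ on $[0,T]$.

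For an offset $d$, put $x=d-W$ and $x'=d+W$. For $\gamma\in\{1,\lambda\}$, let $P_\gamma(r)$ be the change in $\Phi$ on adding an Alice click at $r$ together with the Bob interval $[r+\gamma x,r+\gamma x']$. Let $Q_\gamma(r)$ be the change on adding that interval alone. Write
\[
\langle F\rangle=\frac1T\,\Ex\int_0^TF(r)\,dr ,
\]
and let $c(y,z)$ be this average of the change on adding an Alice click at $r$ and the interval $[r+y,r+z]$. Thus $\langle P_\gamma\rangle=c(\gamma x,\gamma x')$ and $c(0,0)=0$.

All added intervals below have length at most $4W$. By Lemma \ref{tube}(c), a bounded shift of $r$ therefore alters an average by $O(1/T)$. The symbol $\lesssim$ means inequality up to $O(1/T)$, at fixed $n$, uniformly in the background and in the bounded offsets.

\emph{Step 1.} For every $r$,
\begin{equation}\label{QP}
Q_\lambda(r)-Q_1(r)\le P_\lambda(r)-P_1(r).
\end{equation}
Stretching moves each endpoint of the Bob interval away from $r$. Rightward moves raise $L$ or $U$ within $[r,\infty)$, and leftward moves lower them within $(-\infty,r)$. Deleting the Alice click lowers both functions on $[r,\infty)$, which up to a constant is the same as raising both on $(-\infty,r)$. Make the rightward moves and use \eqref{same} with upper signs, taking $e'$ to be the deletion. Then make the leftward moves and use it with lower signs. The sum is \eqref{QP}.

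\emph{Step 2.} For $0\le z\le2W$,
\begin{equation}\label{onesided}
c(0,\lambda z)\lesssim\lambda c(0,z),\qquad c(-\lambda z,0)\lesssim\lambda c(-z,0).
\end{equation}
The modification defining $c(0,\lambda z)$ leaves $L$ unchanged and raises $U$ on $n+1$ consecutive pieces of length $\varepsilon z$. By \eqref{same}, the increment due to the last piece is at most what it would be if only the $j$ pieces immediately before it had been raised. After a shift of $r$, this reads
\[
c(0,\lambda z)-c(0,z)\lesssim c(0,(j+1)\varepsilon z)-c(0,j\varepsilon z),\qquad 0\le j<n.
\]
Averaging over $j$ gives the first inequality. The second follows in the same way by lowering $L$ on pieces extending to the left.

\emph{Step 3.} For $|d|\le W$,
\begin{equation}\label{PP}
\langle P_\lambda\rangle\lesssim\lambda\langle P_1\rangle+8\rho^2W^2\varepsilon^2 .
\end{equation}
Here $x\le0\le x'$, and the added event lowers $L$ on $[r+\gamma x,r)$ and raises $U$ on $[r,r+\gamma x')$. Let $P^-_\gamma$ and $P^+_\gamma$ be the changes in $\Phi$ due to these two modifications separately. Both lie in $[-2,0]$, and their averages are $c(\gamma x,0)$ and $c(0,\gamma x')$. Inequality \eqref{mixed} and monotonicity give
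\[
P_1\ge P_1^-+P_1^+,\qquad P_\lambda\le\min(P_\lambda^-,P_\lambda^+).
\]
The minimum equals $P_\lambda^-+P_\lambda^+$ unless both terms are negative, in which case it exceeds the sum by at most 2.

If both are negative, the optimal system of Lemma \ref{tube}(c) has some $t_i\in[r+\lambda x,r)$ and some $\alpha_j\in(r,r+\lambda x']$. These are Alice clicks with $2W<\alpha_j-t_i\le2\lambda W$. They confine $r$ to an interval of length $2\lambda W-(\alpha_j-t_i)\le2\varepsilon W$. The expected number of pairs of Alice clicks at such a distance is at most $2\varepsilon W\rho^2T$. Hence
\[
\langle P_\lambda\rangle\le c(\lambda x,0)+c(0,\lambda x')+8\rho^2W^2\varepsilon^2,
\]
and \eqref{onesided} gives \eqref{PP}.

\emph{Step 4.} Inequality \eqref{PP} also holds for $|d|>W$. Let $d>W$, so that $x>0$. Suppose an added Bob interval lies to the right of the added Alice click. Moving its endpoints rightward raises $L$ and $U$ to the right of the click. Moving the click earlier by $h\ge0$ raises them on a disjoint set. So \eqref{same} gives
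\begin{equation}\label{shift}
c(y'+h,z'+h)-c(y+h,z+h)\lesssim c(y',z')-c(y,z)
\end{equation}
for intervals $[y,z]$ and $[y',z']$ with $0\le y\le y'$ and $z\le z'$.

Take both intervals of length $2W$, with $y=j\varepsilon x$, $y'=(j+1)\varepsilon x$ and $h=x-y$. Averaging over $0\le j<n$ yields
\[
c(\lambda x,\lambda x+2W)-c(x,x')\lesssim\varepsilon\,[c(x,x')-c(0,2W)].
\]
Next take the intervals $[0,2W]$ and $[0,2\lambda W]$, with $h=\lambda x$, and use \eqref{onesided}:
\[
c(\lambda x,\lambda x')-c(\lambda x,\lambda x+2W)\lesssim\varepsilon\,c(0,2W).
\]
Adding gives $\langle P_\lambda\rangle\lesssim\lambda\langle P_1\rangle$. The case $d<-W$ is the mirror image, with lower signs in \eqref{same}.

\emph{Step 5.} Compare two Poisson configurations with anchors in $[0,T]$. Both contain Alice-only clicks at rate $u$. The first also contains unstretched Bob-only intervals with offset intensity $v\pi$, and unstretched double events with intensity $\mu+\varepsilon v\pi$. The second contains stretched Bob-only intervals with intensity $v\pi$, and stretched double events with intensity $\mu/\lambda$.

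Each linear interpolation of the two intensities gives an admissible background, with $\rho=u+v+|\mu|$. By \eqref{russo}, \eqref{QP} and \eqref{PP},
\begin{align*}
\frac1T\frac{d}{d\theta}\Ex\Phi
&=\int\big(\lambda^{-1}\langle P_\lambda\rangle-\langle P_1\rangle\big)\,d\mu
+v\int\big(\langle Q_\lambda\rangle-\langle Q_1\rangle-\varepsilon\langle P_1\rangle\big)\,d\pi\\
&\lesssim8\rho^3W^2\varepsilon^2 .
\end{align*}
Lemma \ref{tube}(a) applies at both ends. For the first configuration,
\[
2\,\Ex\Phi/T\to D(u,v,\mu+\varepsilon v\pi)+u-v .
\]
Compressing time by the factor $\lambda$ turns the second into a record of duration $T/\lambda$ with window $W$ and parameters $(\lambda u,\lambda v,\mu)$. For it,
\[
2\,\Ex\Phi/T\to\lambda^{-1}D(\lambda u,\lambda v,\mu)+u-v .
\]
Integrating over $\theta$ and letting $T\to\infty$, we obtain
\begin{equation}\label{step}
D(\lambda u,\lambda v,\mu)\le\lambda D(u,v,\mu+\varepsilon v\pi)+32\rho^3W^2\varepsilon^2 .
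\end{equation}

Finally, let $k$ be the largest integer with $\lambda^k\le\Lambda$. For $j=0,\dots,k-1$, apply \eqref{step} with $(u,v,\mu)$ replaced by $(\lambda^ju,\lambda^jv,\mu+(\Lambda-\lambda^{j+1})v\pi)$. All these rates are bounded independently of $n$, and $k=O(n)$. Chaining the inequalities gives
\[
D\big(\lambda^ku,\lambda^kv,\mu+(\Lambda-\lambda^k)v\pi\big)\le\lambda^kD(u,v,\mu+\eta)+O(1/n).
\]
As $n\to\infty$ we have $\lambda^k\to\Lambda$, and continuity gives \eqref{scale}.
\end{proof}

\section{The Local Bound for a Steady Source}

I now prove Theorem \ref{steady}. Let $D_{ij}$ be the rate of unmatched clicks for $(a_i,b_j)$. Since $2C_{ij}$ is the sum of the two singles rates minus $D_{ij}$, the claim is equivalent to
\begin{equation}\label{triangle}
D_{22}\le D_{21}+D_{11}+D_{12}.
\end{equation}
This triangle form of a Bell inequality is well known \cite{Schumacher,Knill}. The difficulty is that the unmatched count violates it for individual records, so it can hold only on average.

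Order the outcomes as $(X_0,X_1,X_2,X_3)=(A_2,B_1,A_1,B_2)$. For $k=1,2,3$, let \emph{link} $k$ be the arrangement that measures $X_{k-1}$ and $X_k$. Let $\mu$ be the offset intensity of the emissions with all four outcomes equal to 1. Among the remaining emissions, let $w_j$ be the rate of those with $X_j=1$, and let $\eta_k$ be the offset intensity of those with $X_{k-1}=X_k=1$. The one-sided rates in link $k$ are
\begin{equation}\label{pq}
p_k=w_{k-1}-|\eta_k|,\qquad q_k=w_k-|\eta_k|.
\end{equation}
By the symmetry in Lemma \ref{basic}(a), its unmatched rate is $D_k=D(p_k,q_k,\mu+\eta_k)$, whichever way the link is oriented. A binary sequence that begins with 1 and is not constant contains a descent, so
\begin{equation}\label{slack}
\sigma:=\sum_kp_k-w_0=\sum_kq_k-w_3\ge0 .
\end{equation}
Lemma \ref{basic}(c) gives $D_{22}\le D(w_0,w_3,\mu)$. It therefore suffices to prove
\begin{equation}\label{goal}
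D(w_0,w_3,\mu)\le D_1+D_2+D_3
\end{equation}
for all nonnegative parameters satisfying \eqref{pq} and \eqref{slack}.

If $\sigma$, $p_k$ and $q_k$ are all positive, subtract $m=\min(\sigma,p_k,q_k)$ from $p_k$ and $q_k$, and add mass $m$ to $\eta_k$. This preserves the constraints, lowers $\sigma$ by $m$, and does not increase $D_k$, by Lemma \ref{basic}(c). After at most three such operations, one of two cases holds.

\emph{Case 1: $\sigma=0$.} Put $M_k=\max(p_k,q_k)$ and $M=M_1+M_2+M_3$. From \eqref{pq} and \eqref{slack},
\[
|\eta_k|=\sum_{l<k}q_l+\sum_{l>k}p_l\le M-M_k .
\]
If $M=0$, the left side of \eqref{goal} equals $D_1$. Otherwise, for each link with $M_k>0$, Lemma \ref{scaling} with $\Lambda=M/M_k$ gives
\[
D_k\ge\frac{M_k}{M}\,D(\mathbf z_k,\mu),\qquad \mathbf z_k=\frac{M}{M_k}(p_k,q_k).
\]
The weights $M_k/M$ sum to 1, and the weighted mean of the points $\mathbf z_k$ is $(w_0,w_3)$. Each point lies on the right edge or the top edge of the square $[0,M]^2$. Average the points on each edge first, and then average the two resulting points. Every averaging takes place along a direction $(h,-h')$ with $h,h'\ge0$, so Lemma \ref{basic}(d) applies each time. Thus
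\[
D(w_0,w_3,\mu)\le\sum_{k:\,M_k>0}\frac{M_k}{M}D(\mathbf z_k,\mu)\le D_1+D_2+D_3 .
\]

\emph{Case 2: $\min(p_k,q_k)=0$ for every $k$.} Then $D_k\ge p_k+q_k$ by Lemma \ref{basic}(a). In link 1, delete the Bob clicks of the events belonging to $\eta_1$, and change the Bob-only rate from $q_1$ to $w_3$. The result has parameters $(w_0,w_3,\mu)$. Clicks have been added or deleted at rate
\[
|\eta_1|+|w_3-q_1|=\max\{w_1-w_3,\ w_3-w_1+2|\eta_1|\}.
\]
Now $w_3-w_1=q_2+q_3-p_2-p_3$, and $|\eta_1|=w_0-p_1\le p_2+p_3$. The rate is therefore at most $p_2+q_2+p_3+q_3\le D_2+D_3$, and Lemma \ref{basic}(a) gives \eqref{goal}.

This proves the bound. Pairs that always click simultaneously on both sides attain it. \qed

\medskip
The argument does not use the number of links. It proves the analogue of \eqref{triangle} for an alternating chain of settings of any length.

\section{Operation of Pulsed Local Models Violating CH}

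The model for Theorem \ref{pulsed} borrows its staggered timing from Knill et al.\ \cite{Knill} and Christensen et al.\ \cite{Christensen15}. Their source emits the four signals as a coordinated group. Here the pairs are independent, and the pattern is assembled only by accident.

Fix $\Delta$ with $W/3<\Delta<W$. Each pair is of one of two types, with equal probability:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & Alice clicks for & Bob clicks for & $\tau_A$ & $\tau_B$\\ \hline
1 & $a_2$ only & $b_1$ only & $0$ & $\Delta$\\ \hline
2 & $a_1$ only & $b_2$ only & $2\Delta$ & $3\Delta$\\ \hline
\end{tabular}
\end{center}
One may picture a mixture of horizontally and vertically polarized pairs, with a birefringent delay between them. The delays depend on the hidden variable only. Every true coincidence lies inside the window, and the true coincidences give a ratio of exactly 1. Sufficiently small bounded jitter changes none of the counts.

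\begin{proof}[Proof of Theorem \ref{pulsed}]
The numbers $N_1,N_2$ of the two types in a pulse are independent Poisson variables of mean $\kappa/2$. The singles total $N_1+N_2$. The counts for $(a_2,b_1)$, $(a_1,b_2)$, $(a_1,b_1)$ and $(a_2,b_2)$ are $N_1$, $N_2$, $\min(N_1,N_2)$ and 0. With $K=N_1-N_2$,
\[
\CH=1+\frac{\Ex\min(N_1,N_2)}{\kappa}=\frac32-\frac{\Ex K_+}{\kappa}.
\]
The Poisson identity $\Ex[Nf(N)]=\Ex N\,\Ex f(N+1)$ gives
\[
\Ex K_+=\tfrac\kappa2\,[\Pr(K\ge0)-\Pr(K\ge2)]=\tfrac\kappa2\,e^{-\kappa}[I_0(\kappa)+I_1(\kappa)].
\]
This is \eqref{bessel}. The derivative of the ratio is $e^{-\kappa}I_1(\kappa)/(2\kappa)$, which is positive and equals $1/4+O(\kappa)$. The limit $3/2$ follows from $\Ex K_+\le\sqrt\kappa$.

Now take any pulsed model. The bound $3/2$ follows from $C_{12}\le S_A$, $C_{21}\le S_B$ and $C_{11}\le(S_A+S_B)/2$. For the other bound, let $G$ be the numerator minus the denominator of the ratio, evaluated on a single pulse. Since the click times do not depend on the settings, the $(a_1,b_2)$ count exceeds the $(a_2,b_2)$ count by at most the number of pairs with $A_1=1$, $A_2=0$. The other two counts are bounded by the two singles counts. So $G$ is at most the number of pairs in this class. Likewise it is at most the number with $B_1=1$, $B_2=0$.

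Let $Z$ count the pairs in both classes, and let $N,N'$ count those in only the first or only the second. Then $G\le Z+\min(N,N')\le Z+NN'$. If the pulse contains no pairs except those counted by $Z$, there are no clicks for $a_2$ or $b_2$, and $G\le-Z$. That event is independent of $Z$ and has probability at least $e^{-\kappa}$. Denoting means by lower-case letters,
\[
\Ex G\le nn'+z(1-2e^{-\kappa})\le\tfrac\kappa4(n+n'+2z)\le\tfrac\kappa4(S_A+S_B).
\]
The middle step uses $n+n'\le\kappa$ and $e^{-\kappa}+\kappa/4\ge(1+\ln4)/4>1/2$.
\end{proof}

Table 1 evaluates the two formulas. The model exceeds the largest local ratio reported in \cite{Graft} already at $\kappa=0.2$.

\begin{center}
Table 1. CH ratio of the pulsed model and the upper bound.\\[4pt]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Mean pairs per pulse & 0.2 & 1 & 2 & 10 & $\to\infty$\\ \hline
Model, equation \eqref{bessel} & 1.045 & 1.163 & 1.238 & 1.375 & 1.5\\ \hline
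Bound, equation \eqref{upper} & 1.05 & 1.25 & 1.5 & 1.5 & 1.5\\ \hline
\end{tabular}
\end{center}

This model correlates the delays with the outcomes, whereas the jitter in \cite{Graft} is independent of them. The correlation makes the violation large, but a violation exists without it.

\begin{proposition}\label{nodelay}
There is a Poisson source of time-varying intensity, with independent, identically distributed outcomes and no detection delays, for which one-to-one counting gives $\CH>1$.
\end{proposition}

\begin{proof}
Let each pulse consist of flashes at times $0,\Delta,2\Delta$, where $W/2<\Delta<W$, with Poisson means $n_1,n_2,n_3$. Let $(A_2,B_1,A_1,B_2)$ equal 1000 or 1110 with probability $p$ each, and 0111 or 0001 with probability $q$ each, where $p+q=1/2$ and $q>p$. The two records for $(a_1,b_1)$ are identical. Hence $G=\Phi_{22}-\Phi_{21}-\Phi_{12}$, where $\Phi_{ij}$ is the number of unmatched Alice clicks.

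In Hall's formula, a set containing a click from the second or third flash has all Bob clicks of the third flash as neighbors. Its deficiency is at most the total number of Alice clicks minus the number of those Bob clicks. Since $q>p$, a Chernoff bound shows that the positive part of this difference has mean tending to zero as $n_3\to\infty$. In that limit, $\Ex\Phi_{ij}$ is the mean positive part of Alice's clicks in the first flash minus Bob's clicks in the first two.

Put $x=n_1/4$ and $k=n_2/2$. As $q\downarrow1/4$, the limits of $\Ex\Phi_{22}$, $\Ex\Phi_{21}$ and $\Ex\Phi_{12}$ tend to $g(2x)$, $g(x)$ and $g(x)$. Here, for independent Poisson variables $Y,Y'$ of means $x$ and $x+k$,
\[
g(x)=\Ex(Y-Y')_+=e^{-k}\big[x+(k/2-1)x^2\big]+O(x^3).
\]
Thus $g(2x)-2g(x)=(k-2)e^{-k}x^2+O(x^3)$. Fix $k>2$, then take $x$ small, then $q$ close to $1/4$, and finally $n_3$ large. This gives $\Ex G>0$.
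\end{proof}

\section{Application to EPRB Experiments}

The window-sum method \cite{Larsson} makes the inequality valid for all local models by using the window $3W$ for $(a_2,b_2)$. The wider window collects more accidentals in the subtracted term and so reduces the observed violation. Theorem \ref{steady} shows that $W$ suffices against steady independent-pair models. No narrower window would do, since pairs that always click with offset $W$ would then give a ratio approaching $3/2$ at low rate. Against this class there is also no need to lower the emission rate until the curves of coincidences versus window size are flat, as recommended in \cite{Graft}.

The experiment of Giustina et al.\ \cite{Giustina} was continuously pumped. Its published counts \cite{Kofler} give a numerator of 3,343,298 and a denominator of 3,216,583, a ratio of 1.039. Graft suggested that the emission rate could account locally for the excess of 126,715. By Theorem \ref{steady}, a steady independent-pair model gives no systematic excess under one-to-one counting. Reuse of clicks would not close the gap either. With the singles recorded in 300 seconds per arrangement, and with $W$ as large as 180 nanoseconds, the last term of \eqref{allpairs} contributes only about 21,000 counts to the three positive terms. This agrees with the conclusions already reached for that experiment in \cite{Kofler,Larsson}.

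For pulsed experiments the lesson is different. Theorem \ref{pulsed} shows that independent pairs and setting-independent times do not justify a moving window. One should use slots fixed by the pulse clock, as Christensen et al.\ did \cite{Christensen13}, or else compare the ratio with the larger bound \eqref{upper}.

\section{Discussion}

Whether accidental coincidences can fake a violation depends on the time structure of the source and on the counting rule. Theorem \ref{steady} fails if the delays may depend on the settings, or if emissions may be coordinated \cite{Knill,Christensen15}. It fails if the rate varies on the scale of the window, by Theorem \ref{pulsed} and Proposition \ref{nodelay}. It also fails if clicks are reused, by \eqref{allpairs}. A rule that uses each click at most once but does not find a maximum matching can produce an excess no larger than its shortfall in the $(a_2,b_2)$ count.

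The source described in \cite{Graft} is a steady independent-pair source. The excess reported there therefore cannot be a long-run property of the one-to-one count defined here. I have not examined that simulation's code and do not claim to identify the cause of the excess.

The theorems concern mean counts and detectors without memory. They do not cover dead time or supply significance levels for finite runs, and an adversarial source calls for the general methods of \cite{Larsson,Knill}. For pulsed sources, the initial slope and the limiting value of the optimal ratio are determined here, while its exact value at intermediate $\kappa$ remains open.

\end{document}
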